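# A short proof that π₀ of the norm is given by Witt vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Read proved that, for a finite group $G$ and a connective spectrum $X$, the zeroth homotopy Mackey functor of the norm $N_e^GX$ consists of the $G$-typical Witt vectors with coefficients in $\pi_0X$. We give a short proof, including the truncated and monoidal statements. We check directly that $\pi_0$ of the norm has the properties that define the Witt vectors. This proves their existence at the same time, and uses neither a Dwork lemma nor an isotropy separation induction.

## 1. Introduction

Let $G$ be a finite group and let $N=N_e^G$ be the derived Hill–Hopkins–Ravenel norm. A *truncation set* for $H\le G$ is a set $S$ of subgroups of $H$ that is closed under conjugation and under passage to larger subgroups. For $K\le H$ put $S|K=\{U\in S:U\le K\}$.

Write $\tilde E_S$ for the based $H$-space $\tilde E\mathcal F$, where $\mathcal F$ is the family of subgroups not in $S$. For $U\in S$, the map $S^0\to\tilde E_S$ is an equivalence on $U$-fixed points. The other fixed point spaces of $\tilde E_S$ are contractible.

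We prove the main theorem of [R]. The definition of its right-hand side is recalled in §2.

**Theorem (Read).** *The Witt vectors $W^S_{H\le G}(\mathbb Z;-)$ and their operators exist. For every connective spectrum $X$ there is an isomorphism of $H$-Mackey functors*
$$\underline\pi_0(NX\wedge\tilde E_S)\cong\underline W^S_G(\mathbb Z;\pi_0X).$$
*It is natural in $X$ and monoidal. It commutes with truncation, with conjugation by elements of $G$, and with the Teichmüller maps. In particular, $\underline\pi_0(NX)\cong\underline W_G(\mathbb Z;\pi_0X)$ as $G$-Mackey functors.*

**Previous work.** Dress and Siebeneicher [DS] constructed the $G$-typical Witt vectors of a ring from the Burnside ring. Hesselholt and Madsen [HM] identified the classical Witt vectors with $\pi_0$ of fixed points of THH. Dotto, Krause, Nikolaus and Patchkoria [DKNP] computed $\pi_0$ of the norm for cyclic $p$-groups in terms of Witt vectors with coefficients. Ullman [U] and Hoyer [Ho] gave other algebraic descriptions of $\underline\pi_0$ of a norm. To my knowledge, Read's is the only previous proof of the theorem for all finite groups.

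**What is new.** The contribution is the proof. Read first builds the Witt vectors and each of their operators algebraically, and then compares them with topology. We take the group structure and all the operators from topology, so only the defining properties remain to be checked.

| Step in [R] | Here |
|---|---|
| Dwork congruences (§3.4) | Not needed |
| Integrality of the operators and the product (§3.7) | Automatic |
| Isotropy separation for spectra, Mackey functors and Witt vectors, and the two inductions using it (§§4, 5.4) | One triangularity argument on the tom Dieck basis |
| Geometric fixed points of the norm of a general spectrum (§5.1) | Fixed points of a smash power of a wedge of circles |
| Kan extension, connectivity estimate and cofibrant simplicial resolutions (§§3.5, 5.2) | One Čech nerve and a formal uniqueness lemma |
| Five properties of each of two Teichmüller maps (§§3.7, 5.3) | One instance of naturality |

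No result of [R], [DKNP], [U] or [Ho] is used. The standard facts that we do use are listed in §3.

Several ideas are borrowed. Deriving integrality from a Burnside-type group goes back to [DS]; see also [E]. Sums of transfers of norms appear in [B], and our map $q$ is Read's map $I$. Read also remarks that his algebraic computation for free modules corresponds to the tom Dieck splitting, which we take as the starting point. The conclusions of Lemma 2 are in [U] and [R, §5.2], with different proofs.

## 2. The definition of the Witt vectors

Tensor products are over $\mathbb Z$. Put ${}^gU=gUg^{-1}$ and $U^g=g^{-1}Ug$. For an abelian group $M$, the bijection $xU\mapsto xUg^{-1}$ of index sets gives a map
$$g\cdot{}\colon M^{\otimes G/U}\to M^{\otimes G/{}^gU}.$$
The *ghost group* is
$$\operatorname{gh}^S_H(M)=\Big(\prod_{U\in S}M^{\otimes G/U}\Big)^H.$$
It carries the following operators.

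- The Frobenius $\operatorname{gh}^S_H\to\operatorname{gh}^{S|K}_K$ and the truncation $\operatorname{gh}^S_H\to\operatorname{gh}^{S'}_H$, for $S'\subseteq S$, forget coordinates.
- Conjugation by $g\in G$ is given by $(c_ga)_{{}^gU}=g\cdot a_U$.
- The Verschiebung $V_K^H\colon\operatorname{gh}^{S|K}_K\to\operatorname{gh}^S_H$ is given by
$$(V_K^Ha)_U=\sum_{hK\in(H/K)^U}h\cdot a_{U^h}.$$
- The product is $(a\star b)_U=a_U\otimes b_U\in(M\otimes M')^{\otimes G/U}$. Its unit is $(1)_U\in\operatorname{gh}^S_H(\mathbb Z)$.
- The Teichmüller map $t_H\colon M^{\otimes G/H}\to\operatorname{gh}^S_H(M)$ is $t_H(m)_U=m^{\otimes H/U}$. It need not be additive. It uses chosen coset representatives $g_\alpha$ for $G/H$ to identify $G/H\times H/U$ with $G/U$, by $(g_\alpha H,hU)\mapsto g_\alpha hU$.

Choose representatives $K_1,\dots,K_r$ for the $H$-conjugacy classes in $S$, numbered so that $|K_1|\ge\dots\ge|K_r|$. Choose coset representatives for each $G/K_i$. Read's ghost map is
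$$w\colon\prod_iM^{\otimes G/K_i}\to\operatorname{gh}^S_H(M),\qquad w(n)=\sum_iV_{K_i}^H\,t_{K_i}(n_i).$$

**Definition.** The Witt vectors $W=W^S_{H\le G}(\mathbb Z;-)$ are a functor $\mathrm{Ab}\to\mathrm{Ab}$ together with natural maps
$$\prod_iM^{\otimes G/K_i}\xrightarrow{\ q\ }W(M)\xrightarrow{\ \phi\ }\operatorname{gh}^S_H(M)$$
such that:

- **(W1)** $q$ is a surjection of sets, $\phi$ is additive, and $\phi q=w$;
- **(W2)** $\phi$ is injective when $M$ is free;
- **(W3)** $W$ preserves reflexive coequalisers.

The operators on Witt vectors are the natural lifts along $\phi$ of the operators above. The Mackey functor $\underline W^S_G(\mathbb Z;M)$ is $K\mapsto W^{S|K}_{K\le G}(\mathbb Z;M)$, with Frobenius as restriction and Verschiebung as transfer.

These are the defining properties of [R, §§3.2, 3.7] over the base ring $\mathbb Z$. The topologies in [R] are discrete when $G$ is finite. The following formal lemma shows that any solution is Read's functor.

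**Lemma 1.**

(a) *Let $A,B\colon\mathrm{Ab}\to\mathrm{Ab}$ be functors, not necessarily additive, and suppose that $A$ preserves reflexive coequalisers. A natural transformation $A\to B$ defined on the full subcategory of free groups $\mathbb Z[Y]$ extends uniquely to $\mathrm{Ab}$.*

(b) *Properties (W1)–(W3) determine $(W,q,\phi)$ up to unique isomorphism, and each operator has at most one natural lift.*

*Proof.* (a) There is a functorial reflexive coequaliser
$$\mathbb Z[\mathbb Z[M]]\rightrightarrows\mathbb Z[M]\to M.$$
By naturality, the composite $A(\mathbb Z[M])\to B(\mathbb Z[M])\to B(M)$ coequalises the two arrows. It therefore factors uniquely through $A(M)$, and this gives the extension.

(b) On free groups, $\phi$ identifies $W$ with the image of $w$. By (a), the resulting isomorphism between two solutions extends uniquely, as does its inverse. On free groups, $q$ and the lifts are determined because $\phi$ is injective. They are then determined for all $M$, because $\mathbb Z[M]\to M$ induces surjections on $W$ and on tensor powers. ∎

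## 3. Standard facts

Limits and colimits of spectra are meant in the homotopical sense. Write $\mathbb S[Y]=\Sigma^\infty Y_+$ for a set $Y$, and $\mathbb HM$ for an Eilenberg–Mac Lane spectrum. Recall that
$$[\mathbb S[Y],X]=\operatorname{Hom}(\mathbb Z[Y],\pi_0X).\tag{1}$$

**The norm** ([HHR, Appendices A and B], [BH, §9]). The spectrum $NX$ is the derived smash power $X^{\wedge G}$, where $g$ moves the factor indexed by $x$ to position $xg^{-1}$. The functor $N$ is symmetric monoidal and preserves sifted colimits. There is a natural monoidal equivalence $N\Sigma^\infty A\simeq\Sigma^\infty A^{\wedge G}$. Given coset representatives for $G/H$, regrouping the factors along $G/H\times H\cong G$ gives a natural equivalence
$$N_e^H(X^{\wedge G/H})\simeq\operatorname{res}^G_HNX.\tag{2}$$

**The tom Dieck splitting** ([LMS, V.11]; see also [S, §3.3]). Let $A$ be a based $H$-CW complex, and let $\Gamma_K$ be the Weyl group of $K$ in $H$. The $H$-spectrum $\Sigma^\infty A$ is connective. Sending a point $a\in A^K$ to $\operatorname{tr}_K^H[a]$ gives an isomorphism
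$$\bigoplus_{(K)}\tilde H_0(A^K)_{\Gamma_K}\cong\pi_0^H\Sigma^\infty A,\tag{3}$$
where the sum is over conjugacy classes of subgroups.

**Marks** ([LMS, II.9], [S, §3.3]). For each $U\le H$, a stable $H$-map $f\colon\Sigma^\infty A\to\Sigma^\infty B$ induces a homomorphism
$$\pi_0\Phi^Uf\colon\tilde H_0(A^U)\to\tilde H_0(B^U).$$
Suppose that the suspension of $f$ by a representation $\rho$ comes from a map $b$ of $H$-spaces. Then this homomorphism is the one induced by $b^U$ on reduced homology in degree $\dim\rho^U$. The construction is additive, and it is compatible with composition, smash products, restriction and conjugation.

Taking the source to be $S^0$ gives the *marks*
$$\phi_U\colon\pi_0^H\Sigma^\infty B\to\tilde H_0(B^U).$$
A transfer to $U$ from a proper subgroup $L$ factors through $\Sigma^\infty(U/L)_+$. Since $(U/L)^U$ is empty, its $U$-mark is zero. The double coset formula therefore gives
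$$\phi_U(\operatorname{tr}_K^Hx)=\sum_{hK\in(H/K)^U}h\cdot\phi_{U^h}(x).\tag{4}$$

## 4. The proof

For a connective spectrum $X$, put
$$P(X)=P^S_H(X)=\pi_0^H(NX\wedge\tilde E_S).$$
The restriction of $\tilde E_S$ to $K$ is $\tilde E_{S|K}$, and its conjugate by $g$ is $\tilde E_{{}^gS}$. So these groups have restrictions, transfers and conjugations. The maps $\tilde E_S\to\tilde E_{S'}$ under $S^0$ give truncations. The monoidal structure of $N$ and the equivalence $\tilde E_S\wedge\tilde E_S\simeq\tilde E_S$ under $S^0$ give products $P(X)\otimes P(X')\to P(X\wedge X')$, with unit $1\in P(\mathbb S)$.

An element $m\in(\pi_0X)^{\otimes G/H}=\pi_0(X^{\wedge G/H})$ is a map $\mathbb S\to X^{\wedge G/H}$. Define $\tau_H(m)\in P(X)$ to be the composite
$$\mathbb S=N_e^H\mathbb S\xrightarrow{N_e^H(m)}N_e^H(X^{\wedge G/H})\simeq\operatorname{res}^G_HNX\to NX\wedge\tilde E_S.$$
We have $\tau_H(0)=0$, because the norm of the zero spectrum is zero. Finally, put
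$$q(n)=\sum_i\operatorname{tr}_{K_i}^H\tau_{K_i}(n_i)\in P(X).$$
All these operations are natural in $X$.

### 4.1. Descent

**Lemma 2.**

(a) *$P$ sends $\pi_0$-surjections to surjections.*

(b) *$P$ sends $\pi_0$-isomorphisms to isomorphisms.*

(c) *The functor $M\mapsto P(\mathbb HM)$ preserves reflexive coequalisers.*

*Proof.* The functor $T(X)=(NX\wedge\tilde E_S)^H$ preserves sifted colimits, because $N$ does and the other operations preserve all colimits. Its value on $\mathbb S[Y]$ is connective, because $N\mathbb S[Y]\wedge\tilde E_S$ is a suspension spectrum. The spectra $\mathbb S[Y]$ generate the connective spectra under sifted colimits [L, §7.1.4]. Hence $T$ preserves connectivity.

Let $X'\to X$ be a $\pi_0$-surjection of connective spectra, so that its fibre $F$ is connective. Let $X_\bullet$ be its Čech nerve, with $X_n=X'\times_X\dots\times_XX'$ ($n+1$ factors). The fibre of $X_n\to X$ is $F^{n+1}$, so $X_n$ is connective. These fibres form the Čech nerve of the split map $F\to0$, whose realisation is zero. Hence $|X_\bullet|\simeq X$, and so $|T(X_\bullet)|\simeq T(X)$. Since $\pi_0$ preserves colimits of connective spectra, the diagram
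$$P(X'\times_XX')\rightrightarrows P(X')\to P(X)\tag{5}$$
is a coequaliser. This proves (a).

For (b), suppose that $X'\to X$ is a $\pi_0$-isomorphism. Then the two projections $X'\times_XX'\to X'$ agree on $\pi_0$. By (1), they become homotopic after precomposition with a $\pi_0$-surjection $\mathbb S[Y]\to X'\times_XX'$. By (a), the two parallel arrows in (5) are equal. Hence $P(X')\cong P(X)$.

For (c), let $M$ be the coequaliser of $d_0,d_1\colon M_1\to M_0$, with common section $s$. The map $M_1\to M_0\times_MM_0$ is onto: if $x-y=d_0z-d_1z$, then $z+s(y-d_1z)$ maps to $(x,y)$. Also
$$\mathbb H(M_0\times_MM_0)\simeq\mathbb HM_0\times_{\mathbb HM}\mathbb HM_0,$$
because $M_0\to M$ is onto. Apply (5) to $\mathbb HM_0\to\mathbb HM$. By (a), $P(\mathbb HM_1)$ surjects onto the first term, so it can replace that term. ∎

### 4.2. Wedges of spheres

Let $X=\mathbb S[Y]$ and $Q=\pi_0X=\mathbb Z[Y]$. Then $NX\wedge\tilde E_S$ is the suspension spectrum of
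$$A=(Y^{\times G})_+\wedge\tilde E_S.$$
The $U$-fixed points of $Y^{\times G}$ form the set $Y^{\times G/U}$. Therefore
$$\tilde H_0(A^U)=\begin{cases}Q^{\otimes G/U}&U\in S,\\0&U\notin S.\end{cases}$$
The action of $g\in G$ on these fixed point sets induces the map $g\cdot{}$ of §2. Conjugation by $H$ acts trivially on $\pi_0^H$, so the marks assemble into a homomorphism
$$\phi=(\phi_U)_{U\in S}\colon P(\mathbb S[Y])\to\operatorname{gh}^S_H(Q).$$
By (4), $\phi$ carries transfer to Verschiebung. By the other properties of marks in §3, it carries restriction, conjugation, truncation, product and unit to the corresponding ghost operators.

**Lemma 3.** *The map $\phi$ is natural for all maps of spectra $f\colon\mathbb S[Y]\to\mathbb S[Y']$. Moreover $\phi\tau_H=t_H$, and hence $\phi q=w$.*

*Proof.* Choose a map of wedges of circles $b\colon S^1\wedge Y_+\to S^1\wedge Y'_+$ that induces $\pi_0f$ on $H_1$. By (1), $S^1\wedge f\simeq\Sigma^\infty b$. Applying $N$ gives
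$$S^\rho\wedge Nf\simeq\Sigma^\infty b^{\wedge G},$$
where $\rho$ is the regular representation. On $U$-fixed points, $b^{\wedge G}$ is $b^{\wedge G/U}$. By the Künneth theorem, this induces $(\pi_0f)^{\otimes G/U}$ on homology in degree $|G/U|$. Thus, for $U\in S$,
$$\phi_U\circ P(f)=(\pi_0f)^{\otimes G/U}\circ\phi_U.$$
This is naturality.

Now apply this formula with $H$ in place of $G$, to the map $m\colon\mathbb S\to\mathbb S[Y^{\times G/H}]$ and the unit class $1$. All marks of $1$ equal $1$, so $\phi_U\tau_H(m)=m^{\otimes H/U}$. On $U$-fixed points, the regrouping (2) is the reindexing $G/H\times H/U\cong G/U$ used to define $t_H$. So $\phi\tau_H=t_H$. Applying this to each $K_i$ and using (4) gives $\phi q=w$. ∎

**Lemma 4.** *For $X=\mathbb S[Y]$, the map $\phi$ is injective and the map $q$ is surjective.*

*Proof.* Abbreviate each subscript $K_i$ to $i$, and write $\operatorname{tr}_i$ for the transfer from $K_i$ to $H$. Let
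$$\sigma_i\colon Q^{\otimes G/K_i}\to\pi_0^{K_i}\Sigma^\infty A$$
be the additive map that sends a fixed point $y\in Y^{\times G/K_i}$ to its class. Then $\phi_i\sigma_i(m)=m$. By Lemma 3, also $\phi_i\tau_i(m)=m$.

If $j<i$, then $K_j$ is not subconjugate to $K_i$. So for both $x=\sigma_i(m)$ and $x=\tau_i(m)$, formula (4) gives
$$\phi_j(\operatorname{tr}_ix)=0\quad(j<i),\qquad\phi_i(\operatorname{tr}_ix)=\nu_i(m):=\sum_{h\in\Gamma_i}h\cdot m.\tag{6}$$
The map $\nu_i$ is injective on the coinvariants $(Q^{\otimes G/K_i})_{\Gamma_i}$. Indeed, this group is free on the $\Gamma_i$-orbits of $Y^{\times G/K_i}$, and $\nu_i$ sends each orbit to a positive multiple of the sum of its elements.

Let $p\in P(X)$ be nonzero. By (3), for some $i$ we can write
$$p=\sum_{k\ge i}\operatorname{tr}_k\sigma_k(m_k)$$
with $m_i$ nonzero in the coinvariants. By (6), the first nonzero term of the sequence $\phi_1(p),\dots,\phi_r(p)$ is $\phi_i(p)=\nu_i(m_i)$. In particular, $\phi$ is injective.

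By (6) again, the first $i$ marks of $p-\operatorname{tr}_i\tau_i(m_i)$ vanish. If this remainder is nonzero, repeat the argument with it. The index strictly increases each time, so the remainder is zero after at most $r$ steps. Thus $p=q(n)$ for some $n$, with $n_j=0$ at the indices that were skipped. ∎

### 4.3. Proof of the theorem

Define $W(M)=P(\mathbb HM)$. By Lemma 2(b), the map $X\to\mathbb H\pi_0X$ induces a natural isomorphism
$$P(X)\cong W(\pi_0X).\tag{7}$$
The operations on $P$, including $\tau_H$ and $q$, give operations on $W$. For the product, use the instance $P(\mathbb HM\wedge\mathbb HM')\cong W(M\otimes M')$ of (7). By naturality, (7) respects all these operations.

Lemma 2(c) is (W3). By (1), (7) and Lemma 3, the marks define a natural transformation $\phi\colon W\to\operatorname{gh}^S_H$ on free groups. By Lemma 1(a), it extends to all abelian groups. Lemma 4 gives (W2).

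For free groups, §4.2 shows that $q$ is onto, that $\phi q=w$, and that $\phi$ commutes with every operator. These statements follow for every $M$ by naturality, because $\mathbb Z[M]\to M$ induces surjections on $W$ and on tensor powers. So (W1) holds, and the topological operations lift the ghost operators.

Hence the Witt vectors and their operators exist. By Lemma 1(b), $W$ with these operations is Read's $W^S_{H\le G}(\mathbb Z;-)$ with its operators. Neither $W$ nor $\phi$ depends on a choice of subgroup or coset representatives.

Apply (7) to $(K,S|K)$ for all $K\le H$. These isomorphisms commute with restriction, transfer and conjugation. They therefore show that $\underline W^S_G(\mathbb Z;\pi_0X)$ is a Mackey functor, naturally isomorphic to $\underline\pi_0(NX\wedge\tilde E_S)$. The isomorphism preserves the products and units at every level, so it is monoidal for the box product. It also respects truncation, conjugation by $G$ and the Teichmüller maps, as noted above.

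Finally, take $H=G$ and let $S$ contain all subgroups. Then $\tilde E_S=S^0$, which gives the untruncated statement. ∎

## 5. Two consequences

The proof also recovers, for finite $G$, two facts that are proved separately in [R].

**Strong monoidality.** The norm is symmetric monoidal, and $\underline\pi_0$ takes smash products of connective $G$-spectra to box products. So $M\mapsto\underline W_G(\mathbb Z;M)$ is strong symmetric monoidal.

**Integrality over any commutative ring.** Let $M$ be a module over a commutative ring $R$. Form the ghost group and the ghost map $w_R$ using $\otimes_R$ in place of $\otimes$. The surjections $M^{\otimes G/U}\to M^{\otimes_RG/U}$ commute with every formula in §2. By (W1), the image of $w_R$ is therefore the image of the homomorphism
$$W(M)\xrightarrow{\ \phi\ }\operatorname{gh}^S_H(M)\to\Big(\prod_{U\in S}M^{\otimes_RG/U}\Big)^H.$$
So these images are subgroups, are independent of all choices, and are preserved by the operators. Read also constructs Witt vectors for infinite profinite groups. Those do not occur in the theorem, and we do not treat them.
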